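\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Y}{\mathbb Y}
\newcommand{\SSS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\bm}{\mathbf m}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Exp}{\operatorname{Exp}}
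\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Deformation of $C^*$-algebras for Actions of Symplectic Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group with a left-invariant symplectic form, acting on a $C^*$-algebra $A$. Rieffel deformed $A$ when $G=\R^{2n}$, and Bieliavsky and Gayral did so when $G$ is a normal $\bj$-group. We construct a deformation for every symplectic Lie group. The deformed algebras are corners of twisted crossed products. They form a continuous field through $A$, directed by the Poisson bracket of the action. When $G$ is exponential, they have the $K$-theory of $A$, and are $KK$-equivalent to $A$ in the separable case. For normal $\bj$-groups they are isomorphic to the algebras of Bieliavsky and Gayral. In particular, the $K$-theory invariance which these authors had to withdraw is true.
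\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Drinfel'd \cite{Dr}, a left-invariant symplectic form on a Lie group $G$ is the first order term of a twist based on the enveloping algebra. Any algebra on which $G$ acts therefore has a formal deformation, along a bracket $\{\cdot,\cdot\}$ determined by the action. For a $C^*$-algebra $A$, one asks for a deformation through $C^*$-algebras, given by a rule which is \emph{universal} in the sense that it depends on the group only.

For $G=\R^{2n}$, Rieffel found such a rule, and proved that it yields a continuous field \cite{Ri1} and preserves $K$-theory \cite{Ri2}. Bieliavsky and Gayral \cite{BG} treated the normal $\bj$-groups, which include the Iwasawa factors of the simple groups of Hermitian type. Their main theorem provides a $C^*$-norm on a deformation of the algebra $A^\infty$ of smooth vectors, hence a $C^*$-algebra $A_{\theta,\bm}$. Continuity in $\theta$ is not considered there. The invariance of $K$-theory was stated in the printed version and then withdrawn, because the Morita equivalence used in its proof may fail.

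A second approach uses dual unitary cocycles \cite{NT}. It agrees with \cite{BG} for normal $\bj$-groups, but the cocycles of these groups turned out to be only coisometric \cite{BGNT1}. Unitary cocycles have since been built for particular classes of semi-direct products \cite{BGNT2,BGNT3}. Strict quantizations in a weak sense exist in great generality \cite{Li,CT}, for instance inside matrix algebras over the undeformed algebra, but those constructions are not designed to recover the deformations above. To our knowledge, neither the case of a general symplectic Lie group nor the $K$-theory of $A_{\theta,\bm}$ had been settled. We prove the following, with the notations explained below.

\medskip
\noindent{\bf Universal Deformation of $C^*$-Algebras for Actions of Symplectic Lie Groups.}
{\it Let $(G,\omega)$ be a simply connected symplectic Lie group. There exist $\theta_0>0$ and projections $q_\theta\in C^*_\theta(G)$, $0<|\theta|\le\theta_0$, with the following properties. For any action $\alpha$ of $G$ on a $C^*$-algebra $A$, set
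$$A_\theta:=q_\theta(A\rtimes_\theta G)q_\theta,\qquad T_\theta(a):=q_\theta aq_\theta,\qquad A_0:=A,\qquad T_0:={\rm id}.$$
\begin{enumerate}
\item[(i)] The $A_\theta$ form a continuous field of $C^*$-algebras over $[-\theta_0,\theta_0]$, in which $\theta\mapsto T_\theta(a)$ is a continuous section for every $a\in A$.
\item[(ii)] For $a,b\in A^\infty$, the maps $Q_\theta:=T_\theta\circ(1-\frac{|\theta|}4L)$ satisfy
$$\big\|Q_\theta(a)Q_\theta(b)-Q_\theta\big(ab+\tfrac{i\theta}2\{a,b\}\big)\big\|=o(\theta).$$
\item[(iii)] If $G$ is exponential, then $K_*(A_\theta)\simeq K_*(A)$. If moreover $A$ is separable, then $A_\theta$ is $KK$-equivalent to $A$.
\item[(iv)] If $G$ is a normal $\bj$-group with the form $\omega$ of Section \ref{sec:j}, then $A_{\theta,\bm}\simeq A_{\theta'}$ for all $\theta\ne0$, all $\bm$, and all $\theta'$ with $\theta\theta'>0$ and $|\theta'|\le\theta_0$.
\end{enumerate}}
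\medskip

In (i) and (ii) the group need not be K\"ahlerian, solvable or even amenable. In (iii), ``exponential'' cannot be weakened to ``solvable'' (Remark \ref{rmk:sharp}). What we extend is the $C^*$-algebraic theorem of \cite{BG}. For a general $G$ we obtain quantization maps, and we do not claim a deformed product on the fixed vector space $A^\infty$.

\medskip
The paper is organized as follows.

In Section \ref{sec:gauss}, we construct $q_\theta$. At distance $|\theta|^{1/2}$ from the unit, twisted convolution on $G$ is close to twisted convolution on $\R^{2n}$, where a Gaussian is a projection. Functional calculus corrects the error. Gaussian models for Szeg\H o and Bergman projections are the basis of Toeplitz quantization \cite{BoG,BMS,Ko}. They have been used on groupoids, with projections modulo smoothing operators, to construct formal star-products \cite{CLM}. Twisted group algebras enter Toeplitz quantization in \cite{Hw}, and Rieffel's deformation is known to be Morita equivalent to a twisted crossed product \cite{Ne}.

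In Section \ref{sec:def}, we prove (i) and (ii). The correction by $L$ is modeled on that of Tuynman \cite{Tu}.

In Section \ref{sec:exp}, we show by symplectic reduction that $q_\theta$ has rank one when $G$ is exponential. (Minimal projections attached to open orbits are studied in \cite{KT}.) The ideal it generates in $A\rtimes_\theta G$ may be proper. We reach this ideal by successive restrictions to half-lines, none of which changes $K$-theory. This last step is in the spirit of Rieffel's Wiener--Hopf proof of the Thom isomorphism \cite{Ri3}.

In Section \ref{sec:j}, we prove (iv). We transfer the smoothness of the symbol to the quantizer, a device going back to Cordes and Kato \cite{Ka}; see \cite{Ha} for non-unimodular groups.

\section*{Notations and conventions}

The group $G$ is connected and simply connected. This is no restriction, since an action lifts to the universal cover. Its Lie algebra $\g$ has dimension $2n$ and carries a non-degenerate two-cocycle $\omega$. We fix a symplectic basis $e_1,\dots,e_{2n}$, with $\omega(e_j,e_{n+j})=1$, and declare it orthonormal. This determines a Lebesgue measure on $\g$, a left Haar measure on $G$, and a left-invariant Riemannian distance $|g|$ from $g$ to the unit. Inner products are linear in the second variable.

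Actions are strongly continuous and by $*$-automorphisms. For $a,b\in A^\infty$ and $X\in\g$ we set $X^\alpha(a):=\frac d{dt}\big|_{t=0}\alpha_{\exp tX}(a)$, and
$$\{a,b\}:=\sum_{j,k}\omega(e_j,e_k)\,e_j^\alpha(a)\,e_k^\alpha(b),\qquad L:=\sum_j(e_j^\alpha)^2.$$

Let $\tilde\g=\g\oplus\R Z$ be the central extension with bracket $[X,Y]+\omega(X,Y)Z$. Let $\tilde G$ be its simply connected group, $\Exp$ its exponential map, and $\xi\in\tilde\g^*$ the coordinate along $Z$. Fix $\varrho>0$ small and a smooth section $\varsigma:G\to\tilde G$ such that $\varsigma(\exp X)=\Exp X$ for $X\in\g$, $|X|<\varrho$. Write $\varsigma(g)\varsigma(h)=\varsigma(gh)\Exp(c(g,h)Z)$. By the Baker--Campbell--Hausdorff (BCH) formula,
$$c(\exp X,\exp Y)=\tfrac12\omega(X,Y)+O\big((|X|+|Y|)^3\big).$$
For $\theta\ne0$, we denote by $A\rtimes_\theta G$ the reduced crossed product twisted by $\sigma_\theta:=e^{ic/\theta}$. If $A\subset\mathcal B(\CH)$, it is the closure of $L^1(G,A)$ acting on $L^2(G,\CH)$ through
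$$(aF)(g)=\alpha_{g^{-1}}(a)F(g),\qquad(u_hF)(g)=\sigma_\theta(h,h^{-1}g)F(h^{-1}g).$$
We set $C^*_\theta(G):=\C\rtimes_\theta G$. A measure $\mu$ on $G$ is identified with the multiplier $\int u_g\,d\mu(g)$. A \emph{$\theta$-representation} is a unitary representation $\pi$ of $\tilde G$ with $\pi(\Exp tZ)=e^{it/\theta}$, and we write $\pi(\mu):=\int\pi(\varsigma(g))\,d\mu(g)$.

Replacing $(\omega,\theta)$ by $(-\omega,-\theta)$ changes neither $\sigma_\theta$ nor $\theta\{\cdot,\cdot\}$. In Sections \ref{sec:gauss}--\ref{sec:exp} we therefore give the proofs for $\theta>0$, and put $\eps:=\theta^{1/2}$. The symbol $o(1)$ refers to $\theta\to0$.

\section{Gaussian projections}\label{sec:gauss}

The aim of this section is to construct the projections $q_\theta$. We work in a weighted $L^1$-norm, as the weight is what will control the first order term of the deformation.

\subsection{The flat model}
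Let $M_0$ be the Banach $*$-algebra of complex measures $\nu$ on $\g$ with $\|\nu\|_0:=\int(1+|x|)\,d|\nu|<\infty$. Its product and involution are determined by
$$\delta_x\natural\delta_y=e^{\frac i2\omega(x,y)}\delta_{x+y},\qquad\delta_x^*=\delta_{-x}.$$
Integrable functions are viewed as measures. We set $\vf(x):=(2\pi)^{-n}e^{-|x|^2/4}$.

\begin{lem}\label{lem:flat}
We have $\vf=\vf^*=\vf\natural\vf$, and
$$\vf\natural(x_j\vf)\natural(x_k\vf)\natural\vf=c_{jk}\,\vf,\qquad c_{jk}:=\tfrac12\big(i\omega(e_j,e_k)-\delta_{jk}\big).$$
\end{lem}

\begin{proof}
We use von Neumann's identity $\vf\natural\delta_x\natural\vf=e^{-|x|^2/4}\vf$, whose case $x=0$ is the first claim. Put $b_j:=\frac12\omega(e_j,x)$. The substitution $y=x/2+z$ in the integral defining the product gives
$$\big((x_j\vf)\natural(x_k\vf)\big)(x)=\vf(x)\big[(\tfrac12x_j+ib_j)(\tfrac12x_k-ib_k)-\delta_{jk}\big].$$
Now $\vf(x)e^{-|x|^2/4}dx$ is the standard Gaussian law, and the mean of the bracket for this law is $c_{jk}$.
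\end{proof}

\subsection{Contraction of the twisted convolution}
Let $M_\theta$ be the space of measures on $G$ with $\|\mu\|_\theta:=\int(1+|g|/\eps)\,d|\mu|<\infty$. Since $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$, it is a Banach $*$-algebra for the $\sigma_\theta$-twisted convolution. The absolutely continuous measures form a closed ideal.

\begin{dfn}
For $\nu\in M_0$, the {\bf contraction} $\nu_\theta\in M_\theta$ is the image under $x\mapsto\exp(\eps x)$ of the restriction of $\nu$ to the ball $|x|<\varrho/\eps$.
\end{dfn}

As $|\exp X|\le|X|$, we have $\|\nu_\theta\|_\theta\le\|\nu\|_0$. The choice of $\varsigma$ gives $(\nu^*)_\theta=(\nu_\theta)^*$.

\begin{lem}\label{lem:contr}
If $\nu,f\in M_0$ and $f$ is a function, then $\|\nu_\theta f_\theta-(\nu\natural f)_\theta\|_\theta\to0$.
\end{lem}

\begin{proof}
Both terms are bilinear and bounded uniformly in $\theta$. We may thus assume that $\nu$ has compact support and that $f\in C_c(\g)$. Define $y=y_\eps(x,z)$ by $\exp(\eps x)\exp(\eps y)=\exp(\eps z)$. For small $\theta$, the measure $\nu_\theta f_\theta$ is the contraction of the function
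$$z\mapsto\int\sigma_\theta(\exp\eps x,\exp\eps y)\,f(y)\,|\det\partial_zy|\,d\nu(x).$$
By BCH, $y_\eps(x,z)\to z-x$ in $C^1$ on compact sets, and the cocycle tends to $e^{\frac i2\omega(x,z)}$. These functions have their supports in a fixed compact set and converge uniformly to $\nu\natural f$. Hence they converge in $M_0$.
\end{proof}

\begin{prop}\label{prop:q}
There exist $\theta_0>0$ and self-adjoint idempotents $q_\theta\in M_\theta\cap L^1(G)$, $0<\theta\le\theta_0$, such that $\|q_\theta-\vf_\theta\|_\theta\to0$ and $\theta\mapsto q_\theta$ is continuous in $L^1(G)$.
\end{prop}

\begin{proof}
By the two lemmas, $d_\theta:=\vf_\theta-\vf_\theta^2$ tends to $0$ in norm. Choose $\theta_0$ such that $\|d_\theta\|_\theta\le1/8$ for $\theta\le\theta_0$, and define by the binomial series
$$q_\theta:=\vf_\theta+(\vf_\theta-\tfrac12)\big((1-4d_\theta)^{-1/2}-1\big).$$
Since $(\vf_\theta-\frac12)^2=\frac14(1-4d_\theta)$, we get $(q_\theta-\frac12)^2=\frac14$. So $q_\theta$ is a self-adjoint idempotent, and $\|q_\theta-\vf_\theta\|_\theta=O(\|d_\theta\|_\theta)$. The map $\theta\mapsto\vf_\theta$ is $L^1$-continuous. Twisted convolution on $L^1(G)$ is jointly continuous in $\theta$ and in the two factors. As the series converges uniformly, $q_\theta$ is continuous too.
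\end{proof}

\section{Deformation of $C^*$-algebras}\label{sec:def}

Throughout this section, $\alpha$ is an action of $G$ on a $C^*$-algebra $A$. We first expand the product of two quantized elements, and then turn to the continuity of the norms.

\subsection{The deformed algebra}

\begin{dfn}
The {\bf deformation} of $A$ is the $C^*$-algebra $A_\theta:=q_\theta(A\rtimes_\theta G)q_\theta$. The {\bf quantization map} is the completely positive contraction $T_\theta:A\to A_\theta$, $a\mapsto q_\theta aq_\theta$.
\end{dfn}

\begin{lem}\label{lem:comm}
For $a\in A$ and $\nu\in M_0$, we have $[\nu_\theta,a]=o(1)$ and $[q_\theta,a]=o(1)$. For $a\in A^\infty$,
$$\eps^{-1}[q_\theta,a]=\sum_je_j^\alpha(a)\,(x_j\vf)_\theta+o(1).$$
\end{lem}

\begin{proof}
We have $[\mu,a]=\int(\alpha_g(a)-a)u_g\,d\mu(g)$. The first two claims follow by dominated convergence and Proposition \ref{prop:q}. If $a$ is smooth, then $\|\alpha_g(a)-a\|\le K|g|$ for some $K$, so that $\|[\mu,a]\|\le K\eps\|\mu\|_\theta$. We may therefore replace $q_\theta$ by $\vf_\theta$ in the last claim. Finally, $\eps^{-1}(\alpha_{\exp\eps x}(a)-a)$ is bounded by $K|x|$ and tends to $\sum_jx_je_j^\alpha(a)$, and dominated convergence applies again.
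\end{proof}

\begin{prop}\label{prop:prod}
For $a,b\in A$, we have $T_\theta(a)T_\theta(b)=T_\theta(ab)+o(1)$. For $a,b\in A^\infty$,
$$T_\theta(a)T_\theta(b)=T_\theta(ab)+\theta\sum_{j,k}c_{jk}\,T_\theta\big(e_j^\alpha(a)e_k^\alpha(b)\big)+o(\theta).$$
\end{prop}

\begin{proof}
Write $q=q_\theta$. Then
$$T_\theta(a)T_\theta(b)-T_\theta(ab)=-qa(1-q)bq=q[q,a][q,b]q,$$
which gives the first claim. For smooth $a,b$, Lemma \ref{lem:comm} shows that $\theta^{-1}$ times this element is
$$\sum_{j,k}q\,e_j^\alpha(a)\,(x_j\vf)_\theta\,e_k^\alpha(b)\,(x_k\vf)_\theta\,q+o(1).$$
Insert $\vf_\theta$ next to each $q$, and move the contractions to the right of the elements of $A$. Both operations cost $o(1)$. By Lemmas \ref{lem:contr} and \ref{lem:flat}, the product of the four contractions is $c_{jk}q+o(1)$.
\end{proof}

\subsection{Continuity}

\begin{lem}\label{lem:norm}
For $a\in A$, we have $\|T_\theta(a)\|\to\|a\|$.
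\end{lem}

\begin{proof}
Since $\|T_\theta(a)\|\le\|a\|$ and $T_\theta(a)=a\vf_\theta+o(1)$, it suffices to bound $\|a\vf_\theta\|$ from below. Take $\psi\in C_c(\g)$ of $L^2$-norm one and unit vectors $v,v'\in\CH$. Define $\psi^\theta(\exp\eps z):=\eps^{-n}\psi(z)$, extended by zero. The norm of $\psi^\theta$ in $L^2(G)$ tends to $1$. The change of variables of Lemma \ref{lem:contr} and dominated convergence give
$$\langle\psi^\theta v',a\vf_\theta\,\psi^\theta v\rangle\to\langle v',av\rangle\,\langle\psi,\vf\natural\psi\rangle.$$
The operator $\psi\mapsto\vf\natural\psi$ is a non-zero projection on $L^2(\g)$. Hence the supremum of the modulus of the right hand side is $\|a\|$.
\end{proof}

\begin{lem}\label{lem:away}
For $F\in L^1(G,A)$, the norm of $F$ in $A\rtimes_\theta G$ is continuous in $\theta\ne0$.
\end{lem}

\begin{proof}
The operator defined by $F$ on $L^2(G,\CH)$ is strongly continuous in $\theta$, so its norm is lower semi-continuous.

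For upper semi-continuity, let $I\not\ni0$ be a compact interval, $\CK:=\CK(L^2(G))$, and $v^\theta$ the $\bar\sigma_\theta$-regular representation. Let $G$ act on $D:=C(I,A\otimes\CK)$ fiberwise, by $\alpha\otimes\operatorname{Ad}v^\theta$. The reduced crossed product of the fiber at $\theta$ is $(A\rtimes_\theta G)\otimes\CK$ \cite{PR}. If $e\in\CK$ is a rank one projection, then $F\otimes e$ is the value at $\theta$ of the element $g\mapsto F(g)\otimes e\,(v^\theta_g)^*$ of $L^1(G,D)$. Connected groups are exact \cite{KW}, that is, their reduced crossed products preserve short exact sequences. So $(A\rtimes_\theta G)\otimes\CK$ is the fiber at $\theta$ of the $C(I)$-algebra $D\rtimes_rG$. In a $C(I)$-algebra, the fiber norms are upper semi-continuous.
\end{proof}

\begin{thm}
Statements {\rm(i)} and {\rm(ii)} of the Introduction hold.
\end{thm}

\begin{proof}
By Lemma \ref{lem:away}, the algebras $A\rtimes_\theta G$, $\theta\ne0$, form a continuous field. Every $L^1$-continuous map $\theta\mapsto F_\theta\in L^1(G,A)$ is a continuous section. Let $\Gamma$ be the set of families $x_\theta\in A_\theta$, $|\theta|\le\theta_0$, which are continuous for $\theta\ne0$ and satisfy $\|x_\theta-T_\theta(x_0)\|\to0$.

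By Proposition \ref{prop:prod}, $\Gamma$ is a $C^*$-algebra, and it is a module over $C[-\theta_0,\theta_0]$. By Lemma \ref{lem:norm}, $\theta\mapsto\|x_\theta\|$ is continuous at $0$ as well. By Proposition \ref{prop:q}, $\Gamma$ contains the sections $T_\theta(a)$. It also contains $\chi(\theta)q_\theta Fq_\theta$, for $F\in L^1(G,A)$ and $\chi$ a continuous function vanishing near $0$. So every evaluation map has dense range and is therefore onto. This proves (i).

Proposition \ref{prop:prod} reads
$$T_\theta(a)T_\theta(b)=T_\theta\Big(ab+\tfrac{i\theta}2\{a,b\}-\tfrac{|\theta|}2\sum_je_j^\alpha(a)e_j^\alpha(b)\Big)+o(\theta).$$
Statement (ii) follows, since $L(ab)=L(a)b+aL(b)+2\sum_je_j^\alpha(a)e_j^\alpha(b)$.
\end{proof}

\begin{rmk}
As $q_\theta$ does not depend on $A$, the deformation is functorial for equivariant homomorphisms. It preserves short exact sequences, because $G$ is exact.
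\end{rmk}

\section{Exponential groups and $K$-theory}\label{sec:exp}

In this section $G$ is exponential, and hence so is $\tilde G$. The group $G$ is then amenable, and the representations of $C^*_\theta(G)$ are the $\theta$-representations. We first locate $q_\theta$ in the dual, and then compute the $K$-theory of $A_\theta$.

We need the following facts about an exponential group $H$ with Lie algebra $\mathfrak h$.
\begin{enumerate}
\item[(F1)] The Kirillov--Bernat map $\ell\mapsto\pi_\ell$ is a homeomorphism from $\mathfrak h^*/H$ onto $\hat H$ \cite{LL}. If the representation induced from $e^{i\ell}$ on a real polarization is irreducible, then it is $\pi_\ell$. For $\lambda\in[\mathfrak h,\mathfrak h]^\perp$, one has $\pi_{\ell+\lambda}\simeq\pi_\ell\otimes e^{i\lambda}$ \cite{B+}.
\item[(F2)] The stabilizers for the action of $H$ on the dual of an ideal of $\mathfrak h$ are connected. An irreducible subquotient of the adjoint module is either a line, or a copy of $\C$ on which $H$ acts through a group $\{e^{(1+i\gamma)s}:s\in\R\}$ with $\gamma\ne0$ \cite{B+}.
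\item[(F3)] The restriction of $\pi_\ell$ to a connected subgroup with Lie algebra $\mathfrak n$ is quasi-equivalent to $\int^\oplus\pi_{\ell'|\mathfrak n}\,d\ell'$, the integral being over the orbit of $\ell$ with its invariant measure class \cite{Fu}.
\end{enumerate}
We write $\pi^\theta:=\pi_{\xi/\theta}\in\hat{\tilde G}$.

\subsection{The rank of the Gaussian projection}

\begin{prop}\label{prop:rank}
For small $\theta$, the projection $\pi^\theta(q_\theta)$ has rank one, and $\pi(q_\theta)=0$ for every other irreducible $\theta$-representation $\pi$.
\end{prop}

\begin{proof}
Projections at distance less than $1$ have the same rank. It thus suffices to prove that $\pi^\theta(\vf_\theta)$ is within $o(1)$ of a rank one projection, and that $\pi(\vf_\theta)=o(1)$ uniformly in $\pi\ne\pi^\theta$. We use induction on $n$, the case $n=0$ being trivial. All the error terms below are uniform in the representations.

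\emph{Step 1: reduction.} Let $\fa$ be a minimal non-zero ideal of $\g$. It is Abelian, of dimension $k\le2$. If $k=2$, the cocycle identity gives $\operatorname{tr}(\operatorname{ad}X|_\fa)\,\omega|_\fa=0$ for all $X\in\g$, so $\omega|_\fa=0$ by (F2). Thus $\fa$ is isotropic in all cases.

Let $J$ be the complex structure with $\langle x,y\rangle=\omega(x,Jy)$. Put $\fc:=J\fa$, and let $\fd$ be the orthogonal complement of $\fc\oplus\fa$. The symplectic orthogonal of $\fa$ is the subalgebra $\g_1=\fa\oplus\fd$. The quotient $\g_1/\fa\simeq\fd$ is an exponential symplectic Lie algebra of dimension $2n-2k$. Moreover $\vf=\vf^0\otimes\vf^1$, where $\vf^0$ and $\vf^1$ are the Gaussians of $\fc\oplus\fa$ and $\fd$.

The subspace $\fa\oplus\R Z$ is an Abelian ideal of $\tilde\g$. Identify $\fa^*$ with the set of linear forms on this ideal which take the value $1$ at $Z$. Then $\tilde G$ acts affinely on $\fa^*$, with $\Exp X\cdot0=-\omega(X,\cdot)|_\fa+O(|X|^2)$. The orbit $\CO$ of $0$ is therefore open. By (F2), the stabilizer of $0$ is the connected subgroup $\tilde G_1$ with Lie algebra $\g_1\oplus\R Z$.

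For an irreducible $\theta$-representation $\pi$, write
$$\pi(\Exp y)=\int_{\fa^*}e^{i\ell(y)/\theta}\,dP(\ell),\qquad y\in\fa.$$
The projection $P(\CO)$ commutes with $\pi$, so it equals $0$ or $1$. By Mackey's imprimitivity theorem, $\pi_1\mapsto\Ind_{\tilde G_1}^{\tilde G}\pi_1$ is a bijection from the irreducible $\theta$-representations attached to $\g_1/\fa$ onto those $\pi$ with $P(\CO)=1$. A polarization at $\xi$ for the reduced algebra pulls back to one for $\tilde\g$. Hence, by (F1), this bijection sends $\pi_1^\theta$ to $\pi^\theta$.

\emph{Step 2: localization.} Fix $\delta>0$. Choose a Schwartz function $h$ on $\fa$, viewed as a measure on $\g$, such that $\|h\natural\vf-\vf\|_0<\delta$ and such that $\hat h(\ell):=\int h(y)e^{i\ell(y)}dy$ is supported in some ball $|\ell|\le R$. A rescaling of any $h$ with $\hat h\in C_c^\infty$ and $\hat h(0)=1$ will do. We have $\pi(h_\theta)=\int\hat h(\ell/\eps)\,dP(\ell)+o(1)$. With $P_\theta:=P(\{|\ell|\le R\eps\})$, Lemma \ref{lem:contr} yields
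\begin{equation}\label{eq:loc}
\|(1-P_\theta)\pi(\vf_\theta)\|\le\delta+o(1).
\end{equation}
If $P(\CO)=0$, then $P_\theta=0$ for small $\theta$. As $\delta$ is arbitrary, this settles the case of such $\pi$.

\emph{Step 3: the induced representations.} Let $\pi=\Ind\pi_1$, realized on equivariant functions $F:\tilde G\to\CH_1$. Then $P$ acts by multiplication on $\tilde G/\tilde G_1\simeq\CO$. Let $Y\subset\fc$ be the ball of radius $2R$, and let $P'_\theta$ be the multiplication by the characteristic function of $\Exp(\eps Y)\tilde G_1$. For small $\theta$ we have $P_\theta\le P'_\theta$. Since $\vf_\theta$ is self-adjoint, \eqref{eq:loc} gives
$$\|\pi(\vf_\theta)-P'_\theta\pi(\vf_\theta)P'_\theta\|\le2\delta+o(1).$$
We identify the range of $P'_\theta$ unitarily with $L^2(Y)\otimes\CH_1$, by sending $F$ to $s\mapsto\eps^{k/2}F(\Exp\eps s)$ times a density factor which tends uniformly to $1$.

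Let $f^0\in C_c(\fc\oplus\fa)$, $f^1\in C_c(\fd)$ and $f=f^0\otimes f^1$. For small $\theta$,
$$(\pi(f_\theta)F)(\Exp\eps s)=\int f(x)\,F\big(\Exp(-\eps x)\Exp(\eps s)\big)\,dx.$$
Define $s'\in\fc$, $y\in\g_1$ and $z\in\R$ by
$$\Exp(-\eps x)\Exp(\eps s)=\Exp(\eps s')\Exp(-\eps y)\Exp(-\theta zZ).$$
By BCH, the change of variables $x\mapsto(s',y)$ converges in $C^1$ on compact sets to the one given by $x=s-s'+y$. Comparing the $Z$-components, and using that $\fc$ is isotropic, we find $z\to\frac12\omega(y,s+s')$. By equivariance, the value of $F$ in the integral is $e^{iz}\pi_1(\Exp\eps y)F(\Exp\eps s')$, up to a modular factor tending to $1$. Hence $P'_\theta\pi(f_\theta)P'_\theta$ has the operator valued kernel
$$\int_{\g_1}f(s-s'+y)\,e^{\frac i2\omega(y,s+s')}\,\pi_1(\Exp\eps y)\,dy+o(1),$$
uniformly on $Y\times Y$. In this integral the phase depends only on the $\fa$-component of $y$, and $\pi_1(\Exp\eps y)$ only on its $\fd$-component. Therefore
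\begin{equation}\label{eq:red}
P'_\theta\pi(f_\theta)P'_\theta=1_YW(f^0)1_Y\otimes\pi_1(f^1_\theta)+o(1),
\end{equation}
where $W(f^0)$ is the operator on $L^2(\fc)$ with kernel $\int_\fa f^0(s-s'+y)e^{\frac i2\omega(y,s+s')}dy$. This operator is an integral of unitaries, so $\|W(f^0)\|\le\|f^0\|_1$. By density, \eqref{eq:red} holds for $f=\vf$ too.

The kernel of $W(\vf^0)$ is $\pi^{-k/2}e^{-(|s|^2+|s'|^2)/2}$, so $W(\vf^0)$ is a rank one projection. Enlarging $R$, we may assume that $1_YW(\vf^0)1_Y$ is within $\delta$ of a rank one projection $e$ on $L^2(Y)$. We obtain
$$\|\pi(\vf_\theta)-e\otimes\pi_1(\vf^1_\theta)\|\le3\delta+o(1),$$
where the second operator is extended by zero. As $\delta$ is arbitrary, the induction hypothesis completes the proof.
\end{proof}

We decrease $\theta_0$ so that the proposition holds for $0<|\theta|\le\theta_0$. Then $q_\theta C^*_\theta(G)q_\theta=\C q_\theta$. In particular, $A_\theta\simeq A$ when the action is trivial.

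\subsection{Invariance of the $K$-theory}
We call a homomorphism an {\bf equivalence} if it induces an isomorphism in $K$-theory and, when the algebras are separable, is invertible in $KK$. The inclusion of a full corner is an equivalence. The Thom isomorphism $K_*(D\rtimes\R)\simeq K_{*+1}(D)$ is natural in $D$ \cite{Co}, and for separable $D$ it comes from a natural invertible $KK^1$-class \cite{FS}. Consequently, if an $\R$-equivariant homomorphism is an equivalence, so is its crossed product by $\R$.

\begin{lem}\label{lem:half}
Let $\beta$ be an action of $\R$ on a $C^*$-algebra $D$, and $I$ an ideal of $D$. Assume that $\beta_t(I)\subset I$ for $t\ge0$, and that $\bigcup_{t\ge0}\beta_{-t}(I)$ is dense in $D$. Then the inclusion $I\to D$ is an equivalence.
\end{lem}

\begin{proof}
Consider
$$\mathcal T:=\{f\in C([0,\infty],D):f(t)\in\beta_{-t}(I)\text{ for all }t<\infty\}.$$
The inclusion of $I$ in $\mathcal T$ as constant functions is a homotopy equivalence. Its inverse is the evaluation at $0$, and the homotopy is $f\mapsto f(\min(\cdot,s))$, $s\in[0,\infty]$.

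The evaluation at $\infty$ has dense range, so it maps $\mathcal T$ onto $D$. Its kernel is isomorphic, through $\beta$, to the contractible algebra $C_0([0,\infty),I)$. It therefore induces an isomorphism in $K$-theory. If $D$ is separable, choose an approximate unit of $D$ made of positive contractions $e_m\in\beta_{-m}(I)$. Interpolate it linearly, with a shift of the index, to a path $e(t)\in\beta_{-t}(I)$. Then $d\mapsto e(\cdot)\,d\,e(\cdot)$ is a completely positive contractive section. So the evaluation at $\infty$ is invertible in $KK$.
\end{proof}

Fix a Jordan--H\"older series of ideals $0=\g_0\subset\dots\subset\g_r=\g$. Let $G_k$ and $\tilde G_k$ be the connected subgroups with Lie algebras $\g_k$ and $\tilde\g_k:=\g_k\oplus\R Z$. Put
$$E_k:=\{\ell\in\tilde\g_k^*:\ell(Z)=1/\theta\}.$$
Let $O_k\subset E_k$ be the $\tilde G$-orbit of the restriction of $\xi/\theta$. As $\omega$ is non-degenerate, $O_r$ is open in $E_r$. Its image $O_k$ is thus open in $E_k$. Let $O_k'\supset O_k$ be the preimage of $O_{k-1}$ in $E_k$.

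\begin{lem}\label{lem:fibres}
Either $O_k=O_k'$, or there exists $\lambda\in(\g_k/\g_{k-1})^*$ such that
$$O_k+t\lambda\subset O_k\quad(t\ge0),\qquad\bigcup_{t\ge0}(O_k-t\lambda)=O_k'.$$
\end{lem}

\begin{proof}
The fiber of $O_k$ over $\eta\in O_{k-1}$ is an open subset of an affine space directed by $(\g_k/\g_{k-1})^*$. It is a single orbit of the stabilizer of $\eta$. By (F2), this stabilizer acts through a connected group $H$ of affine maps.

Suppose that the affine space is a line. A bounded interval has no non-trivial increasing affine automorphism, so the fiber is the whole line or a half-line. The group $\tilde G$ permutes the fibers transitively and acts on their direction by positive scalars. Hence all the fibers are lines, or all are half-lines with the same orientation.

Suppose that the affine space is a plane. Then $\dim H\ge2$, while by (F2) the linear part of $H$ has dimension at most $1$. So $H$ contains non-trivial translations. If the linear part is trivial, $H$ contains all of them. Otherwise the translations in $H$ are stable under multiplication by $1+i\gamma$, with the same conclusion. Thus the fiber is the whole plane.
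\end{proof}

\begin{thm}\label{thm:K}
The inclusion $A_\theta\to A\rtimes_\theta G$ is an equivalence, and statement {\rm(iii)} of the Introduction holds. If $A$ is nuclear or exact, so is $A_\theta$.
\end{thm}

\begin{proof}
Put $D_k:=A\rtimes_\theta G_k$. The group $\tilde G_k$ is obtained from $\tilde G_{k-1}$ by one or two semi-direct products with $\R$. So $D_k$ is obtained from $D_{k-1}$ by one or two crossed products by $\R$. By (F1), an open $\tilde G_k$-invariant subset $V$ of $E_k$ determines an ideal $J(V)$ of $C^*_\theta(G_k)$, with spectrum $V/\tilde G_k$. Let $I(V)$ be the closed span of $D_kJ(V)D_k$.

We claim that $I(O_k)\to D_k$ is an equivalence. For $k=0$, both algebras are equal to $A$. Assume the claim for $k-1$.

By (F3), an irreducible $\theta$-representation $\pi_\ell$ of $\tilde G_k$ is non-zero on $J(O_{k-1})$ if and only if $\ell\in O'_k$. Hence $J(O_k')$ is the ideal generated by $J(O_{k-1})$, and $I(O'_k)$ is the ideal generated by $I(O_{k-1})$. Now $I(O_{k-1})$ is invariant under $\tilde G_k$, because $O_{k-1}$ is. So $I(O_k')$ is its iterated crossed product by $\R$. It follows that $I(O_k')\to D_k$ is an equivalence.

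If $O_k\ne O_k'$, take $\lambda$ as in Lemma \ref{lem:fibres}. Let $\beta$ be the dual action on $D_k$ which fixes $A$ and satisfies $\beta_t(u_{\exp X})=e^{-it\lambda(X)}u_{\exp X}$. By (F1), $\beta_t(J(V))=J(V+t\lambda)$, and thus $\beta_t(I(V))=I(V+t\lambda)$. Lemma \ref{lem:half} then applies to $I(O_k)\subset I(O_k')$. This proves the claim.

By Proposition \ref{prop:rank}, $J(O_r)$ is the ideal generated by $q_\theta$. So $A_\theta$ is a full corner of $I(O_r)$, and $A_\theta\to D_r$ is an equivalence. Last, $D_r$ is obtained from $A$ by $2n$ crossed products by $\R$, an even number. The Thom isomorphism gives (iii). Nuclearity and exactness pass to crossed products by $\R$ and to corners.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Statement (iii) fails for the solvable group $G=\C\ltimes\C$, where $z$ acts by $e^z$. Take for $\omega$ the real part of the exact complex symplectic form, so that $C^*_\theta(G)\simeq C^*(G)$. Let $\fa$ be the ideal of translations. The orbit $\CO$ is the complement of a point in $\fa^*$, and the corresponding ideal of $C^*(G)$ is $C_0(\C/2\pi i\mathbb Z)\rtimes\C\simeq\CK\otimes C(\mathbb T)$. Step 2 above shows that $q_\theta$ lies in this ideal for small $\theta$, and $q_\theta\ne0$ by Lemma \ref{lem:norm}. For $A=\C$, the algebra $A_\theta$ is then Morita equivalent to $C(\mathbb T)$. Hence $K_1(A_\theta)=\mathbb Z$, whereas $K_1(A)=0$.
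\end{rmk}

\section{The case of normal $\bj$-groups}\label{sec:j}

It remains to compare our construction with that of \cite{BG}. After recalling the latter, we show that $A_{\theta,\bm}$ is the closed span of certain Toeplitz operators, and that this span is a corner of the crossed product.

\subsection{The quantization of Bieliavsky and Gayral}
The following material is taken from \cite[Sections 2.1, 6.2 and 6.3]{BG}. A normal $\bj$-group is an exponential group of the form $\B=(\SSS_N\ltimes\cdots)\ltimes\SSS_1$. The Lie algebra of $\SSS_j$ is $\R H_j\oplus V_j\oplus\R E_j$, where $(V_j,\omega^0)$ is a symplectic vector space of dimension $2d_j$, and
$$[H_j,v]=v,\qquad[H_j,E_j]=2E_j,\qquad[v,v']=\omega^0(v,v')E_j.$$
For $k>j$, the group $\SSS_k$ fixes $H_j$ and $E_j$, acts symplectically on $V_j$, and preserves a Lagrangian subspace $\fl_j$. Let $\fl_j^\star$ be a complementary Lagrangian subspace.

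We write $g=g_1\cdots g_N$, with $g_j=\exp(r_jH_j)\exp(x_j+y_j+t_jE_j)$, $x_j\in\fl_j^\star$ and $y_j\in\fl_j$. In these coordinates the Lebesgue measure is a left Haar measure. Moreover $\int F(gh)\,dg=\Delta(h)^{-1}\int F(g)\,dg$, where $\Delta(g)=\exp(-\sum_j(2d_j+2)r_j)$.

Let $\beta\in\fb^*$ be equal to $1$ on each $E_j$ and to $0$ on $H_j$ and $V_j$. We set
$$\omega:=-\beta([\cdot,\cdot]).$$
This form is non-degenerate on each factor, and the factors are mutually orthogonal. So $\omega$ is symplectic.

An elementary factor $\SSS$ acts on $L^2(\R\times\fl^\star)$ by
\begin{multline*}
U^\SSS_\theta(r,x,y,t)\psi(r_0,x_0)\\
=e^{\frac i\theta\left(e^{2(r-r_0)}t+\omega^0(\frac12e^{r-r_0}x-x_0,\,e^{r-r_0}y)\right)}\,\psi(r_0-r,x_0-e^{r-r_0}x).
\end{multline*}
This is the irreducible representation induced from the character $e^{it/\theta}$ of $\Y:=\exp(\fl\oplus\R E)$. For $\B=\B'\ltimes\SSS_1$, let $\mu$ be the metaplectic representation of $\B'$ on $L^2(\fl_1^\star)$, and define recursively
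$$U_\theta(g_1g'):=U_\theta^{\SSS_1}(g_1)\,(1\otimes\mu(g'))\otimes U_\theta^{\B'}(g').$$
This is an irreducible representation on $\CH_\chi:=\bigotimes_jL^2(\R\times\fl_j^\star)$. We denote by $\CD\subset\CH_\chi$ the invariant subspace of functions with compact support in the $N$ variables $r_0$.

The quantizer of an elementary factor is $\Omega^\SSS(g):=U^\SSS_\theta(g)\Sigma_\bm U^\SSS_\theta(g)^*$, where $\Sigma_\bm\psi(r_0,x_0):=\bm(r_0)\psi(-r_0,-x_0)$. Explicitly, with $\kappa:=\cosh(r-r_0)$,
\begin{multline}\label{eq:Omega}
\Omega^\SSS(r,x,y,t)\psi(r_0,x_0)\\
=\bm(r_0-r)\,e^{\frac{2i}\theta\left(t\sinh2(r-r_0)+\omega^0(\kappa x-x_0,\kappa y)\right)}\,\psi(2r-r_0,2\kappa x-x_0).
\end{multline}
The function $\bm$ is a constant multiple of $\cosh^{1/2}(2r)\cosh^d(r)\exp\tau(\frac2\theta\sinh2r)$, where all the derivatives of $e^{\pm\tau}$ have polynomial growth. We only use that $\bm$ is smooth, vanishes nowhere, and has derivatives of at most exponential growth. For $\B$, one sets $\Omega(g):=\bigotimes_j\Omega^{\SSS_j}(g_j)$ on $\CD$. Since $\mu$ commutes with the parity operator, $\Omega(gh)=U_\theta(g)\Omega(h)U_\theta(g)^*$.

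Let $A\subset\mathcal B(\CH)$ and $a\in A^\infty$. In \cite[Sections 7.4 and 7.5]{BG}, $A_{\theta,\bm}$ is defined as the norm closure of the algebra of operators $\Omega(\alpha(a))$ on $\CH_\chi\otimes\CH$. These are determined by
\begin{equation}\label{eq:weak}
\langle\psi\otimes v,\Omega(\alpha(a))\,\psi'\otimes v'\rangle=\int_\B\langle\psi,\Omega(g)\psi'\rangle\,\langle v,\alpha_g(a)v'\rangle\,dg,
\end{equation}
for $\psi,\psi'\in C_c^\infty$. There the integral is an oscillatory one, that is, the limit of the integrals with cut-offs increasing to $1$. By \eqref{eq:ker} below, $g\mapsto\langle\psi,\Omega(g)\psi'\rangle$ is a partial Fourier transform of a test function. So \eqref{eq:weak} is also an ordinary, absolutely convergent integral.

\begin{lem}\label{lem:p}
Let $\theta\theta'>0$ and $|\theta'|\le\theta_0$. There is a projection $p\in C^*(\B)$ such that $A_{\theta'}\simeq p(A\rtimes\B)p$. It has rank one in the conjugate representation $\bar U_\theta$, and vanishes in all the other irreducible representations.
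\end{lem}

\begin{proof}
The forms $s\beta/\theta+\lambda$, with $s>0$ and $\lambda\in[\fb,\fb]^\perp$, have open orbits. They form a connected set, so they all lie in the same orbit.

We show by induction on $N$ that $U_\theta$ is the representation induced from $e^{i\beta/\theta}$ on the polarization $\Y_1\cdots\Y_N$. By induction in stages, the latter is $\big(\Ind_{\Y_1\B'}^\B e^{it_1/\theta}\big)\otimes U^{\B'}_\theta$. The first factor extends $U_\theta^{\SSS_1}$. By Schur's lemma, it differs from $U_\theta^{\SSS_1}(1\otimes\mu)$ by a character. So the induced representation is irreducible and equal to $\pi_{\beta/\theta}$, and the character is irrelevant by (F1) and the first paragraph. We conclude that $U_\theta\simeq\pi_{\beta/\theta'}$ and $\bar U_\theta\simeq\pi_{-\beta/\theta'}$.

The homomorphism $X\mapsto X-\beta(X)Z$ splits the central extension. It identifies $A\rtimes_{\theta'}\B$ with $A\rtimes\B$, and $\pi^{\theta'}$ with $\pi_{-\beta/\theta'}$. Let $p$ be the image of $q_{\theta'}$, and apply Proposition \ref{prop:rank}.
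\end{proof}

\subsection{Toeplitz operators}
We write $U:=U_\theta$. The ideal generated by $p$ is an algebra of compact operators, and it is non-zero in the regular representation. Hence $\bar U$ and $U$ are square integrable. By the Duflo--Moore theorem \cite{DMo}, there is a positive injective self-adjoint operator $C$ such that
$$\int\langle\psi,U_g\eta\rangle\langle U_g\eta',\psi'\rangle\,dg=\langle C\eta',C\eta\rangle\langle\psi,\psi'\rangle,\qquad\eta,\eta'\in\operatorname{dom}C.$$
It satisfies $U_gCU_g^*=\Delta(g)^{1/2}C$, and this relation determines $C$ up to a scalar. Thus $C$ is a multiple of the multiplication by $\exp(\sum_j(d_j+1)r_{0,j})$. In particular, $C^{\pm1}$ preserves $\CD$.

For $\zeta\in\CH_\chi$, define $W_\zeta:\CH_\chi\to L^2(\B)$ by
$$(W_\zeta\psi)(g):=\langle\zeta,C^{-1}U_g^*\psi\rangle,\qquad\psi\in\CD.$$
Put $(\rho_hF)(g):=\Delta(h)^{1/2}F(gh)$. Then $W_\zeta^*W_{\zeta'}=\langle\zeta',\zeta\rangle$ and $\rho_hW_\zeta=W_{U_h\zeta}$, and $W_\zeta$ intertwines $U$ with the left translations.

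For $b\in A$, let $\tilde b$ be the multiplication by $g\mapsto\alpha_g(b)$ on $L^2(\B,\CH)$. The pair $(b\mapsto\tilde b,\rho)$ is a regular covariant representation, so it is faithful on $A\rtimes\B$. The formula
$$\Phi(|\zeta\rangle\langle\zeta'|,b):=W_\zeta^*\,\tilde b\,W_{\zeta'}$$
extends to all trace class operators $X$ on $\CH_\chi$, with $\|\Phi(X,b)\|\le\|X\|_1\|b\|$. Expanding $X$ into rank one operators, we get for $\psi,\psi'\in\CD$:
\begin{equation}\label{eq:Phi}
\langle\psi\otimes v,\Phi(X,b)\,\psi'\otimes v'\rangle=\int\langle C^{-1}U_g^*\psi,XC^{-1}U_g^*\psi'\rangle\,\langle v,\alpha_g(b)v'\rangle\,dg.
\end{equation}
We denote by $\mathfrak T(A)$ the closed span of the operators $\Phi(X,b)$.

\begin{lem}\label{lem:corner}
The space $\mathfrak T(A)$ is a $C^*$-algebra isomorphic to $p(A\rtimes\B)p$.
\end{lem}

\begin{proof}
The map $\bar\zeta\otimes\psi\mapsto W_\zeta\psi$ is an isometry which intertwines $\bar U\otimes1$ with $\rho$. Its range is invariant under both left and right translations. The projection onto this range is therefore central in $\rho(\B)''$, and the orthogonal complement contains no copy of $\bar U$. By Lemma \ref{lem:p}, $\rho(p)=W_\zeta W_\zeta^*$ for some unit vector $\zeta$.

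It follows that $S\mapsto W_\zeta^*SW_\zeta$ is an isomorphism from $p(A\rtimes\B)p$ onto $W_\zeta^*(A\rtimes\B)W_\zeta$. The crossed product is the closed span of the $\rho(f)^*\,\tilde b\,\rho(f')$, with $f,f'\in C_c(\B)$. We have $\rho(f)W_\zeta=W_{U(\bar f)\zeta}$, and the vectors $U(\bar f)\zeta$ are dense by irreducibility. Hence the image is $\mathfrak T(A)$.
\end{proof}

\begin{lem}\label{lem:trace}
For $f\in C_c^\infty(\B)$, put $\Omega(f):=\int f(g)\Omega(g)\,dg$. The operators $C\Omega(f)C$ are of trace class, and they form a dense subspace of the trace class.
\end{lem}

\begin{proof}
We write the formulas for $N=1$. In general, the same changes of variables are made in each of the $N$ groups of variables. Set
$$\hat f(r,x,\eta,s):=\int f(r,x,y,t)\,e^{\frac i\theta(\omega^0(\eta,y)+st)}\,dy\,dt.$$
Substitute $r_1=2r-r_0$ and $x_1=2\kappa x-x_0$ in \eqref{eq:Omega}, so that $\kappa=\cosh\frac{r_1-r_0}2$. The kernel of $\Omega(f)$ at $(r_0,x_0;r_1,x_1)$ is
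\begin{equation}\label{eq:ker}
\frac{\bm(\frac{r_0-r_1}2)}{2^{d+1}\kappa^d}\;\hat f\Big(\frac{r_0+r_1}2,\ \frac{x_0+x_1}{2\kappa},\ \kappa(x_1-x_0),\ 2\sinh(r_1-r_0)\Big).
\end{equation}
The argument of $\hat f$ defines a diffeomorphism of $\R^{2d+2}$.

For a compact set $K$, let $\mathcal S_K$ be the space of Schwartz functions $f$ supported in $\{(r,x)\in K\}$. It is preserved by $f\mapsto\hat f$. If the argument $(r,x,\eta,s)$ of $\hat f$ in \eqref{eq:ker} satisfies $(r,x)\in K$, then $e^{|r_0|}$, $e^{|r_1|}$, $|x_0|$ and $|x_1|$ are bounded by a polynomial in $(\eta,s)$. The same then holds for all the derivatives of the diffeomorphism, of the prefactor, and of the weights $e^{(d+1)r_0}$ and $e^{(d+1)r_1}$. So $C\Omega(f)C$ has a Schwartz kernel, which depends continuously on $f\in\mathcal S_K$. Hence $f\mapsto C\Omega(f)C$ is continuous from $\mathcal S_K$ to the trace class.

As $\bm$ vanishes nowhere, \eqref{eq:ker} shows that every kernel in $C_c^\infty$ is that of $C\Omega(f)C$, for some $K$ and some $f\in\mathcal S_K$. The operators with such kernels are dense in the trace class. Finally, $f$ is a limit in $\mathcal S_K$ of compactly supported functions.
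\end{proof}

\begin{thm}\label{thm:j}
We have $A_{\theta,\bm}=\mathfrak T(A)$. Consequently, statement {\rm(iv)} of the Introduction holds.
\end{thm}

\begin{proof}
By the Dixmier--Malliavin theorem \cite{DMa}, $A^\infty$ is the linear span of the elements $a=\int f(h)\alpha_h(b)\,dh$, with $f\in C_c^\infty(\B)$ and $b\in A$. Insert such an element in \eqref{eq:weak}, and substitute $g\mapsto gh^{-1}$. With $\check f(h):=f(h^{-1})$, we have
$$\int f(h)\Delta(h)^{-1}\Omega(gh^{-1})\,dh=U_g\,\Omega(\check f)\,U_g^*.$$
Comparing with \eqref{eq:Phi}, we obtain
$$\Omega(\alpha(a))=\Phi\big(C\Omega(\check f)C,b\big).$$
By Lemma \ref{lem:trace}, these operators span a dense subspace of $\mathfrak T(A)$. So $A_{\theta,\bm}=\mathfrak T(A)$, and Lemmas \ref{lem:corner} and \ref{lem:p} give (iv).
\end{proof}

Combining Theorems \ref{thm:K} and \ref{thm:j}, we recover the withdrawn statement of \cite{BG} in a stronger form.

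\begin{cor}
Let a normal $\bj$-group act on a $C^*$-algebra $A$. For all $\theta\ne0$ and all $\bm$,
$$K_*(A_{\theta,\bm})\simeq K_*(A).$$
If $A$ is separable, then $A_{\theta,\bm}$ is $KK$-equivalent to $A$. If $A$ is nuclear or exact, so is $A_{\theta,\bm}$. Up to isomorphism, $A_{\theta,\bm}$ does not depend on $\bm$, and depends on $\theta$ only through its sign.
\end{cor}

\end{document}
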